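\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
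\newcommand{\Rbar}{{\overline R}}
\newcommand{\tR}{{\tilde R}}

\title{Residual Intersections and Generic Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an ideal of analytic spread $\ell$ in a polynomial ring, generated in one degree. Eisenbud, Huneke and Ulrich proved that if all high powers of $I$ are linearly presented, and a reducedness condition holds, then these powers give a self-dual Ulrich module on a general $(\ell-1)$-residual intersection. We find necessary and sufficient conditions for their module to be Cohen-Macaulay, self-dual Cohen-Macaulay, or Ulrich. In particular, one linearly presented power suffices, in every characteristic, with an explicit bound on the exponent. Under the same hypothesis we construct Ulrich modules of rank one on general $(\ell-2)$-residual intersections.

We also disprove both conjectures of their paper. The first fails for a Cohen-Macaulay squarefree monomial ideal and for the ideal of a smooth surface in $\PP^4$. The second fails for six points in $\PP^3$.
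\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $S=k[x_1,\dots,x_d]$ is a polynomial ring over an infinite field, and $I\neq 0$ is an ideal generated by a vector space $V$ of forms of degree $\delta\geq 1$. We write $F=\bigoplus_{\rho}V^\rho$ for the special fiber ring, with its standard grading, and $\ell=\dim F$ for the analytic spread. When $J\subset I$ has $s$ generators and $\codim (J:I)\geq s$, one calls $J:I$ an \emph{$s$-residual intersection} of $I$. It is \emph{geometric} when $I+(J:I)$ has codimension greater than $s$.

Residual intersections are often far from Cohen-Macaulay, even when $I$ is the ideal of minors of a generic $2\times n$ matrix (see \cite{EU2} for their depths). Eisenbud, Huneke and Ulrich \cite{EHU} discovered that they may nevertheless carry good modules of rank one. Let $J$ be generated by $\ell-1$ general elements of $V$, and put $R=S/(J:I)$. For $\rho\gg0$ the modules $I^\rho R(\rho\delta)$ are all isomorphic to a single module $M$. Suppose that $J:I$ is an $(\ell-1)$-residual intersection, that $R$ is reduced away from $V(I)$, and that \emph{all} high powers of $I$ are linearly presented. Then, by \cite[Theorem 2.1]{EHU}, $M$ is a self-dual maximal Cohen-Macaulay $R$-module with a linear resolution over $S$.

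In this paper we determine exactly when these conclusions hold. The relations on the minimal generators of $I$ form a module of rank $\mu(I)-1$. If the linear relations generate a submodule of rank $\lambda$, we set
$$c(I)=\mu(I)-1-\lambda .$$
Thus $c(I)=0$ when $I$ is linearly presented. Here is a part of our main result, Theorem~\ref{main}.

\begin{theorem}\label{intro1}
With $J$ and $R$ as above, suppose that $J:I$ is an $(\ell-1)$-residual intersection. The characteristic of $k$ is arbitrary.
\begin{enumerate}
\item If $c(I^m)=0$ for one $m\geq1$, then for every $\rho\geq \reg F+m$ the module $I^\rho R$ is a self-dual maximal Cohen-Macaulay $R$-module with a linear resolution over $S$.
\item If $c(I^m)\leq 1$ for one $m\geq1$, then $M$ is a self-dual maximal Cohen-Macaulay $R$-module.
\item The conclusion of $(1)$ holds for $\rho\gg0$ if and only if the number of nonlinear minimal relations of $I^\rho$ is $o(\rho^{\ell-1})$.
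\end{enumerate}
\end{theorem}

The proof identifies $M$ with a product of coordinate rings of general fibers of the rational map defined by $V$. It follows that the Betti table of $M$ is a multiple of that of the generic fiber, which does not change when $I$ is replaced by a power.

The same description lets us leave codimension $\ell-1$, to which the theorem of \cite{EHU} is confined.

\begin{theorem}\label{intro2}
Suppose that $k$ is algebraically closed, that $\ell\geq 2$, and that some power of $I$ is linearly presented. Let $J'$ be generated by $\ell-2$ general elements of $V$. Then $S/(J':I^\infty)$ is a domain, and it has a maximal Cohen-Macaulay module of rank one with a linear resolution over $S$. If its multiplicity is even and $\operatorname{char}k\neq2$, it also has a self-dual maximal Cohen-Macaulay module of rank one.
\end{theorem}

Two extensions of a different kind were conjectured in \cite{EHU}. Conjecture 0.3 there asserts that $M$ is maximal Cohen-Macaulay whenever $I$ is unmixed and $J:I$ is a geometric $(\ell-1)$-residual intersection. Conjecture 0.4 concerns a reduced equidimensional standard graded algebra whose canonical module $\omega$ is generated in one degree and has analytic spread 1. It asserts that some power of the fractional ideal $\omega$ is self-dual. (These are distinct from the conjecture of the same authors on ideals primary to the maximal ideal, proved in characteristic 0 in \cite{Y}.)

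\begin{theorem}\label{intro3}
Both conjectures are false. The first fails for a Cohen-Macaulay ideal generated by ten squarefree cubic monomials, for the prime ideal of a smooth surface in $\PP^4$, and for an almost complete intersection. The second fails for the homogeneous coordinate ring of six points in $\PP^3$.
\end{theorem}

Several ingredients come from earlier work. The module $M$ and its ring structure are from \cite{EHU}. Eisenbud and Ulrich \cite{EU1}, following \cite{HKS}, showed that a linearly presented ideal defines a map with linear fibers. When $\ell=d$, the condition $c(I)=0$ is known to force birationality \cite{DHS}, and linear relations are compared with the generic fiber in \cite{CHS}. Lemma~\ref{linear relations} extends this circle of ideas. Herzog and Welker \cite{HW} studied limiting ratios of Betti numbers of powers through the Koszul homology of the Rees algebra, as we do in Proposition~\ref{structure}(3). The Ulrich modules of Theorem~\ref{intro2} are modeled on the known Ulrich line bundles on smooth scrolls \cite{B}.

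Theorems~\ref{intro2} and~\ref{intro3} are proved in Sections~\ref{S next} and~\ref{S counter}. Section~\ref{S sharp} shows that the bounds on $c(I^m)$, the codimension $\ell-2$ and the parity condition cannot be relaxed.

\section{The generic fiber ring}\label{S fiber}

Fix general elements $a_1,\dots,a_{\ell-1},a\in V$, and set
$$
J=(a_1,\dots,a_{\ell-1}),\quad R=S/(J:I),\quad \Rbar=S/(J:I^\infty),\quad \tR=\Rbar[V/a].
$$
By \cite[Proposition-Definition 1.1]{EHU}, which needs no hypothesis on relations or reducedness, $a$ is a nonzerodivisor on $\Rbar$, and for $\rho\gg0$
$$
M=I^\rho R(\rho\delta)\cong I^\rho\Rbar(\rho\delta)\cong\tR\cong\End_R(M).
$$

Let $B$ be a graded factor ring of $S$ of codimension $s$, and let $N$ be a finitely generated graded $B$-module. We call $N$ \emph{self-dual} if it is isomorphic to a shift of
$$
\Hom_B(N,\omega_B)\cong\Ext^s_S(N,S(-d)).
$$
We call it \emph{Ulrich} if it is maximal Cohen-Macaulay and its number of generators equals its multiplicity. These notions depend on $B$ only through $s$.

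Let $Q=k(x_1,\dots,x_d)$, and let $K\subset Q$ be the field generated over $k$ by the ratios of elements of $V$. It is the function field of $Y=\Proj F$, a geometrically integral variety of dimension $\ell-1$. We write $e$ for the degree of $Y$. The \emph{generic fiber ring} of $I$ is the subring
$$
T=K\cdot S\subset Q
$$
generated by $K$ and $S$. Graded by the degree of rational functions, it is a standard graded domain over $K$ with fraction field $Q$. Hence $\dim T=d-\ell+1$. It is a factor ring of the polynomial ring $S_K=K\otimes_kS$, and $\beta_{i,j}(T)$ denotes its graded Betti numbers over $S_K$. Neither $K$ nor $T$ changes when $I$ is replaced by a power.

The Rees algebra $\RR=\bigoplus_\rho I^\rho(\rho\delta)$ is an $F$-module graded by $\rho$, and so defines a sheaf $\cA=\bigoplus_{j\geq0}\cA_j$ of graded algebras on $Y$. For $0\neq f\in V^b$ with $b>0$, its ring of sections on $D_+(f)$ is $S[V^b/f]$. Thus $\cA$ is a quotient of $\cO_Y\otimes_kS$, we have $\cA_0=\cO_Y$, and the generic stalk of $\cA$ is $T$. For $y\in Y$ put $\cA(y)=\cA_y\otimes\kappa(y)$.

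By generic flatness there is a nonempty smooth open set $U=D_+(h)\subset Y$, with $h\in V^b$ for some $b>0$, over which $\cA$, $\cA/I\cA$ and the Koszul homology sheaves $H_i(x_1,\dots,x_d;\cA)$ are flat. We fix $U$ and $h$ before choosing the general elements $a_i$ and $a$.

\begin{lemma}\label{fibers}
Let $y\in U$.
\begin{enumerate}
\item The graded Betti numbers of $\cA(y)$ over $\kappa(y)\otimes_kS$ are the $\beta_{i,j}(T)$.
\item If $f\in V$ and $y\in D_+(f)$, then the element $f\in S$ is a nonzerodivisor on $\cA(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $U$, each graded piece of the Koszul complex of $x_1,\dots,x_d$ on $\cA$ is a bounded complex of vector bundles with locally free homology. Its homology therefore has constant rank and commutes with base change. This gives (1). On $D_+(f)$ we have $I\cA=f\cA$. Since $\cA/I\cA$ is flat at $y$, the injection $f:\cA(-\delta)\to\cA$ remains injective on the fiber. This gives (2).
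\end{proof}

\begin{proposition}\label{structure}
Let $Z\subset Y$ be the subscheme cut out by the linear forms $a_1,\dots,a_{\ell-1}\in F_1$.
\begin{enumerate}
\item $Z$ is a geometrically reduced subscheme of $U$ of length $e$, and $\tR\cong\prod_{z\in Z}\cA(z)$ as graded $S$-algebras.
\item $\Rbar$ is unmixed of codimension $\ell-1$.
\item For all $i$ and $j$,
$$
\frac1e\,\beta^S_{i,j}(M)=\beta_{i,j}(T)=\lim_{\rho\to\infty}\frac{\beta^S_{i,\rho\delta+j}(I^\rho)}{\mu(I^\rho)}.
$$
\item $I^\rho\Rbar(\rho\delta)\cong M$ if and only if $F_\rho\to H^0(\cO_Z(\rho))$ is surjective. This holds whenever $\rho$ is at least the reduction number $r(I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\bf (1)} A general linear section of codimension $\ell-1$ misses $Y\setminus U$. It is smooth by Bertini's theorem for hyperplane sections, which is valid in every characteristic, and it has length $e$. As $a$ is general, $Z\subset D_+(a)$. Hence
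$$
B:=\prod_{z\in Z}\cA(z)=S[V/a]\,/\,(a_1/a,\dots,a_{\ell-1}/a).
$$
By Lemma~\ref{fibers}(2), $B$ embeds in $B[1/a]=(S/J)[1/a]$. The forms $a_1,\dots,a_{\ell-1},a$ have no common zero on $Y$, so $(J,a)$ contains a power of $I$, and $J:a^\infty=J:I^\infty$. The image of $S$ in $B$ is therefore $\Rbar$, and $B=\Rbar[V/a]$.

\smallbreak\noindent{\bf (2)} The ring $\tR$ is a finite extension of $\Rbar$. It has dimension $d-\ell+1$ by (1) and Lemma~\ref{fibers}(1). Thus $JS[1/a]$ has codimension $\ell-1$. It is a complete intersection, and hence is unmixed.

\smallbreak\noindent{\bf (3)} Computing Betti numbers by Koszul homology, we get
$$
\beta^S_{i,j}(M)=\sum_{z\in Z}[\kappa(z):k]\,\beta_{i,j}(T)=e\,\beta_{i,j}(T).
$$
The finitely generated graded $F$-module
$$
H_i(x_1,\dots,x_d;\RR)_j=\bigoplus_\rho\Tor_i^S(I^\rho,k)_{\rho\delta+j}
$$
has rank $\dim_KH_i(x_1,\dots,x_d;T)_j=\beta_{i,j}(T)$. Since $\mu(I^\rho)=\dim_kF_\rho$, the second equality follows.

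\smallbreak\noindent{\bf (4)} The $S$-module $\tR$ is generated by $\tR_0=H^0(\cO_Z)$. Its submodule $a^{-\rho}I^\rho\Rbar$ is generated by the image of $F_\rho/a^\rho$ in $\tR_0$. Comparing components of degree 0 gives the equivalence. These images increase with $\rho$ and exhaust $\tR_0$. For $r=r(I)$, the equality $F_{r+1}=(a_1,\dots,a_{\ell-1},a)F_r$ is a nonempty open condition on $V^\ell$, so it holds for our elements. The images are then constant for $\rho\geq r$.
\end{proof}

\section{Ideals whose generic fiber is linear}\label{S main}

We say that $I$ has \emph{linear generic fiber} if $T$ is a polynomial ring over $K$, or equivalently if the kernel of $S_K\to T$ is generated by linear forms. We can now state the main theorem.

\begin{theorem}\label{main}
Let $k$ be any infinite field, and keep the notation of Section~\ref{S fiber}.
\begin{enumerate}
\item $M$ is a maximal Cohen-Macaulay $\Rbar$-module if and only if $T$ is Cohen-Macaulay, if and only if $\beta_\ell^S(I^\rho)=o(\rho^{\ell-1})$. It is a self-dual maximal Cohen-Macaulay $\Rbar$-module if and only if $T$ is Gorenstein.

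\item The following are equivalent:
\begin{enumerate}
\item $I$ has linear generic fiber;
\item the number of nonlinear minimal relations of $I^\rho$ is $o(\rho^{\ell-1})$;
\item $M$ is linearly presented over $S$;
\item $M$ is an Ulrich $\Rbar$-module;
\item the ring $\End_R(M)\cong\tR$ is regular.
\end{enumerate}
When they hold, $M$ is self-dual and has a linear resolution over $S$. Moreover $\Rbar$ is reduced, with normalization $\tR$ and conductor $a^\rho\Rbar:_\Rbar I^\rho$ for all $\rho\geq r(I)$. Over the algebraic closure of $k$, the ideal $J:I^\infty$ is the intersection of exactly $e$ distinct linear primes.

\item For every $m\geq1$ we have $\dim_KT_1-\dim T\leq c(I^m)$. In particular the conditions in $(2)$ hold if some $c(I^m)=0$, and $M$ is a self-dual maximal Cohen-Macaulay $\Rbar$-module if some $c(I^m)\leq1$.

\item If $c(I^m)=0$ and $\rho\geq\reg F+m$, then
$$I^\rho/JI^{\rho-1}\cong I^\rho R\cong I^\rho\Rbar\cong M(-\rho\delta).$$
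\end{enumerate}
\end{theorem}

\begin{remark}\label{pass to R}
By Proposition~\ref{structure}(2), $J:I$ is an $(\ell-1)$-residual intersection exactly when $\dim R=\dim\Rbar$. In that case $M$ is maximal Cohen-Macaulay, self-dual or Ulrich over $R$ if and only if it is so over $\Rbar$. Thus Theorem~\ref{main} contains both Theorem~\ref{intro1} and \cite[Theorem 2.1]{EHU}. The reducedness assumed in the latter is now a conclusion.
\end{remark}

\begin{corollary}[Examples]\label{examples}
Over any infinite field, the following ideals satisfy all the conclusions of Theorem~\ref{main}$(2)$:
\begin{enumerate}
\item ideals generated in one degree that have a linearly presented power;
\item edge ideals of connected graphs;
\item products of ideals with linear generic fiber.
\end{enumerate}
\end{corollary}

If a graph has two disjoint edges $xy$ and $zw$ forming an induced subgraph, then no power of its edge ideal is linearly presented. Indeed, the quadratic relations of $(xy,zw)^\rho$ remain minimal, by the multigrading. Such ideals are therefore not covered by \cite[Theorem 2.1]{EHU}.

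\begin{proof}
Item (1) is a case of Theorem~\ref{main}(3). So is (2): two edges that meet give a linear relation between the corresponding generators, and in a connected graph these relations have rank $\mu(I)-1$.

For (3), let $I=I_1I_2$, and let $K_i$ and $T_i=S_{K_i}/\mathfrak l_i$ belong to $I_i$. Then $K=K_1K_2$, and $T$ is a factor ring of the polynomial ring $T'=S_K/(\mathfrak l_1S_K+\mathfrak l_2S_K)$. Since $T_i\otimes_SQ=Q$, the elements $y\otimes1$ and $1\otimes y$ of $K\otimes_kQ$ have the same image in $T'\otimes_SQ$ for all $y\in K_1\cup K_2$, and hence for all $y\in K$. Thus $T'\otimes_SQ=Q$. As $T'$ is a domain containing $S$, it embeds in $Q$, and $T'=T$.
\end{proof}

Parts (3) and (4) of Theorem~\ref{main} rest on the following estimate.

\begin{lemma}\label{linear relations}
Let $f_1,\dots,f_n$ be a basis of $V^m$, and set $y_i=f_i/f_n\in K$. Let $\mathfrak l\subset S_K$ be generated by the linear forms $\sum_iy_i\otimes l_i$, where $(l_1,\dots,l_n)$ runs over the linear relations $\sum_il_if_i=0$. Then $T$ is the quotient of the polynomial ring $S_K/\mathfrak l$ by a prime $\mathfrak p$ of codimension at most $c(I^m)$.
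\end{lemma}

\begin{proof}
The ideal $\mathfrak l$ maps to zero in the domain $T$, so only the bound is at issue. Let $P=S[Y_1,\dots,Y_{n-1}]$. Since $K=k(y_1,\dots,y_{n-1})$, the map $Y_i\mapsto y_i\otimes1$ makes $S_K$ a localization of a factor ring of $P$. Let $\mathfrak P$ be the kernel of the composition $P\to S_K\to T\subset Q$. It meets $S$ in zero, so
$$
P_{\mathfrak P}=Q[Y_1,\dots,Y_{n-1}]_{(Y_1-y_1,\dots,Y_{n-1}-y_{n-1})}.
$$
Let $L\subset P$ be generated by the elements $l_n+\sum_{i<n}l_iY_i$ coming from the linear relations, so that $LS_K=\mathfrak l$. In $P_{\mathfrak P}$ such an element equals $\sum_{i<n}l_i(Y_i-y_i)$. A relation is determined by its first $n-1$ entries, so these elements span a $Q$-vector space of dimension $n-1-c(I^m)$. Hence $(P/L)_{\mathfrak P}$ has dimension $c(I^m)$. The local ring $(S_K/\mathfrak l)_{\mathfrak p}$ is a factor ring of it.
\end{proof}

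\begin{proof}[Proof of Theorem~\ref{main}]
We use Proposition~\ref{structure}(3) throughout. Note that $\mu(I^\rho)$ is asymptotic to $e\rho^{\ell-1}/(\ell-1)!$. Also, $H_i(x_1,\dots,x_d;\RR)$ is a finitely generated $F$-module, so only finitely many $j$ occur in it. We may therefore sum the limit formula over $j$.

\smallbreak\noindent{\bf (1)} Both $M$ and $T$ have codimension $\ell-1$. Each is Cohen-Macaulay exactly when its $\ell$-th Betti number vanishes. This proves the first assertion.

If $T$ is Gorenstein, then by Lemma~\ref{fibers}(1) the rings $\cA(z)$, for $z\in Z$, are Gorenstein with a common $a$-invariant $\alpha$. Hence
$$
\Ext^{\ell-1}_S(M,S(-d))\cong\prod_{z\in Z}\omega_{\cA(z)}\cong M(\alpha).
$$
Conversely, if $M$ is Cohen-Macaulay and self-dual, then $\beta_{\ell-1}(M)=\beta_0(M)=e$. Thus $T$ is Cohen-Macaulay of type 1.

\smallbreak\noindent{\bf (2)} Each of (a), (b) and (c) says that $\beta_{1,j}(T)=0$ for $j\geq2$. So does (e), by Lemma~\ref{fibers}(1), because a standard graded algebra over a field is regular exactly when it is defined by linear forms. The module $M$ has $e$ generators, and its Hilbert series is $e$ times that of $T$. So (d) says that $T$ is Cohen-Macaulay of multiplicity 1, which is (a).

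Assume these conditions. The resolution of $T$ is linear, hence so is that of $M$, and $M$ is self-dual by (1). By Proposition~\ref{structure}(1), $\tR\otimes_k\bar k$ is a product of $e$ polynomial rings, each the quotient of $S\otimes_k\bar k$ by a linear prime. The finite extension $\Rbar\subset\tR$ becomes an equality when the nonzerodivisor $a$ is inverted. Hence these $e$ primes are distinct, their intersection is the extension of $J:I^\infty$, and $\tR$ is the normalization of $\Rbar$. The formula for the conductor follows from $\tR=a^{-\rho}I^\rho\Rbar$, which holds for $\rho\geq r(I)$ by the proof of Proposition~\ref{structure}(4).

\smallbreak\noindent{\bf (3)} The inequality follows from Lemma~\ref{linear relations}. If $c(I^m)=0$, then $\mathfrak p=0$. If $c(I^m)\leq1$, then $\mathfrak p$ is principal, so $T$ is Gorenstein.

\smallbreak\noindent{\bf (4)} With the notation of Lemma~\ref{linear relations}, consider the elements
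$$
\sum_i(f_i/a^m)\otimes l_i\in H^0(\cO_Z)\otimes_kS
$$
coming from the linear relations of $I^m$. Since $\mathfrak p=0$, the linear relations give $\ell-1$ independent linear forms at the generic point of $Y$. They do so on a dense open set, which contains $Z$ because the $a_i$ are general. Each $\cA(z)$ is defined by $\ell-1$ linear forms. Hence the displayed elements generate the kernel of $H^0(\cO_Z)\otimes_kS\to\tR$ as an ideal.

Put $\overline F=F/(a_1,\dots,a_{\ell-1})$. General linear forms are filter regular, so $\reg\overline F\leq\reg F$. Thus the map $\overline F_j\to H^0(\cO_Z)$ sending $g$ to $g/a^j$ is surjective for $j\geq\reg F$ and bijective for $j>\reg F$. Apply this with $j=\rho-m$ and $j=\rho$. It follows that the composition
$$
\overline F_\rho\otimes_kS\twoheadrightarrow(I^\rho/JI^{\rho-1})(\rho\delta)\twoheadrightarrow I^\rho R(\rho\delta)\twoheadrightarrow I^\rho\Rbar(\rho\delta)\xrightarrow{\ a^{-\rho}\ }\tR
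$$
is surjective, and that its kernel is generated over $S$ by the elements $\sum_igf_i\otimes l_i$ with $g\in\overline F_{\rho-m}$. These already lie in the kernel of the first map. The other three maps are therefore isomorphisms.
\end{proof}

\section{Residual intersections of codimension $\ell-2$}\label{S next}

In this section $k$ is algebraically closed and $\ell\geq2$. Set $J'=(a_1,\dots,a_{\ell-2})$, $R'=S/(J':I^\infty)$ and $q=d-\ell+1$. Together with Corollary~\ref{examples}(1), the next result implies Theorem~\ref{intro2}.

\begin{theorem}\label{next}
Suppose that $I$ has linear generic fiber. Then $R'$ is a domain of codimension $\ell-2$. Let $\varepsilon$ be its multiplicity.
\begin{enumerate}
\item For each $1\leq i\leq\varepsilon$ there is a graded maximal Cohen-Macaulay $R'$-module of rank one with Hilbert series
$$\frac{i+(\varepsilon-i)t}{(1-t)^{q+1}}.$$
For $i=\varepsilon$ it is an Ulrich module and has a linear resolution over $S$.
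\item If $\varepsilon$ is even and $\operatorname{char}k\neq2$, then the module with $i=\varepsilon/2$ can be chosen self-dual.
\end{enumerate}
\end{theorem}

If $J':I$ is an $(\ell-2)$-residual intersection, then as in Remark~\ref{pass to R} these modules are also maximal Cohen-Macaulay, Ulrich or self-dual over $S/(J':I)$. The first step is to show that $\Spec R'$ is swept out by a one-parameter family of linear spaces.

\begin{lemma}\label{scroll}
If $I$ has linear generic fiber, then $R'$ is a domain. There are a smooth connected projective curve $C$ and a quotient bundle $E$ of $S_1\otimes\cO_C$ of rank $q$ such that the projection to $\Aff^d$ maps
$$X=\Spec_C\Sym E\subset C\times\Aff^d$$
birationally onto $\Spec R'$.
\end{lemma}

\begin{proof}
By Bertini's theorems, $a_1,\dots,a_{\ell-2}$ cut out a smooth irreducible curve $C^\circ\subset U=D_+(h)$. Let $C$ be its smooth completion, let $\nu:C\to Y$ be the induced map, and let $E$ be $\nu^*\cA_1$ modulo torsion. Over $U$, the map $\Sym\cA_1\to\cA$ is in each degree a surjection of vector bundles. It is generically an isomorphism by hypothesis, so it is an isomorphism over $U$. The part of $X$ over $C^\circ$ is therefore the spectrum of the domain
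$$
B=S[V^b/h]\,/\,\bigl(a_iV^{b-1}/h:\ 1\leq i\leq\ell-2\bigr).
$$
Locally on $U$ the element $h\in S$ is a unit times $f^b$ for some $f\in V$, so it is nonzero in $B$ by Lemma~\ref{fibers}(2). Moreover $B[1/h]=(S/J')[1/h]$. Thus $J':h^\infty$ is prime, and $X$ maps properly and birationally onto its zero set.

It remains to see that $J':h^\infty=J':I^\infty$. The forms in $V$ have no common zero on $\Aff^d\setminus V(I)$, and the $a_i$ are general. On this open set, therefore, $J'$ is a complete intersection of codimension $\ell-2$, while $(J',h)$ has codimension at least $\ell-1$. Since $h\in I$, an associated prime of $J'$ contains $h$ if and only if it contains $I$.
\end{proof}

For self-duality we need a well-known fact about theta divisors. We include the standard argument.

\begin{lemma}\label{theta}
Suppose that $\operatorname{char}k\neq2$. Let $L_0$ be a line bundle of degree $g-1$ on a smooth connected projective curve $C$ of genus $g$. There is a line bundle $\eta$ with $\eta^2\cong\cO_C$ and $H^0(L_0\otimes\eta)=H^1(L_0\otimes\eta)=0$.
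\end{lemma}

\begin{proof}
We may assume $g>0$. The divisor $\Theta=\{\xi:H^0(L_0\otimes\xi)\neq0\}$ is a principal polarization of $\Pic^0C$. Its translates $\Theta_\eta$ by 2-torsion points satisfy $2\Theta_\eta\in|2\Theta|$. The sections defining the divisors $2\Theta_\eta$ span a nonzero subspace of $H^0(\cO(2\Theta))$ that is stable under the theta group. That group acts irreducibly \cite[\S1, Theorem 2]{Mu}, so they span the whole space. Since $|2\Theta|$ has no base points, some $\Theta_\eta$ misses the origin. For this $\eta$ we have $H^0(L_0\otimes\eta)=0$, and $H^1$ vanishes by Riemann-Roch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{next}]
By Lemma~\ref{scroll}, $R'$ is a domain of dimension $q+1$. Let $g$ be the genus of $C$, let $D=\det E$, and let $\pi:X\to C$ be the projection. For a line bundle $L$ on $C$ set
$$
N_L=H^0(X,\pi^*L)=\bigoplus_{j\geq0}H^0(C,L\otimes\Sym^jE).
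$$
Since $X\to\Spec R'$ is proper and birational, $N_L$ is a finitely generated graded $R'$-module of rank one.

\smallbreak\noindent{\bf (1)} Choose $W\subset S_1$ of dimension $q+1$ such that $R'$ is finite over $A=\Sym W$. For each closed point $p\in C$, the polynomial ring $\Sym E(p)$ is a factor ring of $R'$, so it is finite over $A$. Hence $W\otimes\cO_C\to E$ is surjective. Its kernel is a line bundle, necessarily $D^{-1}$. We obtain an exact sequence
\begin{equation}\label{resolution}
0\to (L\otimes D^{-1})\otimes_kA(-1)\to L\otimes_kA\to L\otimes\Sym E\to0 .
\end{equation}
Suppose that
\begin{equation}\label{vanishing}
H^1(L)=0\quad\text{and}\quad H^0(L\otimes D^{-1})=0 .
\end{equation}
Then the cohomology sequence of \eqref{resolution} gives
$$
0\to H^0(L)\otimes_kA\to N_L\to H^1(L\otimes D^{-1})\otimes_kA(-1)\to0 .
$$
If $\deg L=g-1+i$, Riemann-Roch now shows that $N_L\cong A^i\oplus A(-1)^{\deg D-i}$ as an $A$-module. In particular $N_L$ is maximal Cohen-Macaulay.

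A general line bundle of degree at least $g-1$ has no $H^1$, and one of degree at most $g-1$ has no $H^0$. So \eqref{vanishing} holds for a general $L$ of degree $g-1+i$ whenever $0\leq i\leq\deg D$. This range is nonempty because $D$ is globally generated. As $N_L$ has rank one over $R'$, we conclude that $\varepsilon=\deg D$. When $i=\varepsilon$, the module $N_L$ is free over $A$ with generators in degree 0. It is then Ulrich and has regularity 0, so its resolution is linear.

\smallbreak\noindent{\bf (2)} If \eqref{vanishing} holds, then $\pi^*L$ has no higher cohomology, by \eqref{resolution}. Also $\omega_X\cong\pi^*(\omega_C\otimes D)$. Grothendieck duality for the proper map $X\to\Aff^d$, which respects the gradings (compare \cite[Theorem 5.1.4]{W}), therefore gives
$$
\Ext_S^{\ell-2}(N_L,S)\cong H^0(X,\omega_X\otimes\pi^*L^{-1})\cong N_{\omega_C\otimes D\otimes L^{-1}}
$$
up to shift. It thus suffices to find $L$ satisfying \eqref{vanishing} with $L^2\cong\omega_C\otimes D$.

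Let $\varepsilon=2i$. Since $\Pic^0C$ is divisible, $\omega_C\otimes D$ has a square root $L$, of degree $g-1+i$. Choose an effective divisor $G$ of degree $i$. By Lemma~\ref{theta}, after twisting $L$ by a 2-torsion bundle we have $H^1(L(-G))=0$. Hence $H^1(L)=0$. By Serre duality, $H^0(L\otimes D^{-1})=H^0(\omega_C\otimes L^{-1})=0$ as well.
\end{proof}

\section{Counterexamples to the conjectures}\label{S counter}

We keep $k$ algebraically closed. By Theorem~\ref{main}(1), Conjecture 0.3 of \cite{EHU} is a statement about the general fiber of the map defined by $V$. In all our examples $\mu(I)=\ell$. Then $I\Rbar$ is principal and $M=\Rbar$.

Recall that $I$ satisfies $G_\infty$ if $\mu(I_P)\leq\codim P$ for every prime $P\supset I$. In that case $s$ general elements of $V$ define a geometric $s$-residual intersection, by the following standard count. The points of $V(I)$ at which $I$ needs exactly $m$ generators form a set of codimension at least $m$. At such a point, the $s$-tuples that fail to generate $I$ have codimension $\max(0,s-m+1)$ in $V^s$. A general tuple therefore fails to generate $I$ only in codimension at least $s+1$ along $V(I)$. Likewise it fails only in codimension at least $s$ away from $V(I)$.

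\subsection{The first conjecture}

The first example starts from a map whose general fiber, in characteristic not 2, is a pair of disjoint planes. We make its base ideal Cohen-Macaulay by adding ``whiskers'', a device of Villarreal \cite{V}.

\begin{theorem}\label{monomial}
Let $S$ be the polynomial ring in $x_1,x_2,x_3,y_1,y_2,y_3$ and twelve further variables $u_z,v_z$, where $z$ runs over the first six. Let
$$
I=(x_1x_2x_3,\ x_1y_2y_3,\ y_1x_2y_3,\ y_1y_2x_3)+(zu_zv_z:\ z=x_1,\dots,y_3).
$$
Then $S/I$ is reduced and Cohen-Macaulay, $\ell=10$, and $J:I$ is a geometric $9$-residual intersection. The module $M$ has dimension $9$ and depth $7$, and it is not self-dual.
\end{theorem}

\begin{proof}
Call the first four generators $f_0,\dots,f_3$. The ideal $I$ is the polarization of the Artinian ideal $(f_0,\dots,f_3,x_1^3,\dots,y_3^3)$, so $S/I$ is Cohen-Macaulay \cite[Section 1.6]{HH}. The exponent vectors of the ten generators are linearly independent, so $\ell=10$.

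We check $G_\infty$. Let $P\supset I$ be prime, and let $\Lambda$ be the set of those $z$ for which both $z\in P$ and $u_zv_z\in P$. Then $\codim P\geq6+|\Lambda|$. If $z\in P$ and $z\notin\Lambda$, then $z$ is a unit multiple of $zu_zv_z$ in $S_P$, and every $f_i$ divisible by $z$ is redundant in $I_P$. Up to units, the remaining $f_i$ are nonconstant squarefree monomials in the variables of $\Lambda$. At most $|\Lambda|$ of them are needed: for $|\Lambda|\leq3$ this holds for any set of such monomials, and for $|\Lambda|\geq4$ it is trivial. So $\mu(I_P)\leq6+|\Lambda|$.

Because the exponent vectors are independent, we may rescale the variables so that $J$ is generated by the differences between $f_0$ and the other nine generators. Then $\Rbar$ is the image of $S$ in $(S/J)[1/f_0]$. Put $p_i=y_i/x_i$. The equations $f_1=f_2=f_3=f_0$ become $p_2p_3=p_1p_3=p_1p_2=1$. Equivalently, the $p_i$ have a common value $p$ with $p^2=1$. Let
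$$
B=k[x_1,x_2,x_3,px_1,px_2,px_3]\ \subset\ B'=k[x_1,x_2,x_3,p]/(p^2-1).
$$
The ring $B'$ is Cohen-Macaulay of dimension 3, and $B'/B$ has length one. Hence $B$ has dimension 3 and depth 1. Each $f_0/z$ lies in $B$. The factor ring of $S$ given by
$$
B[u_z,v_z:\ z]\,/\,(u_zv_z-f_0/z:\ z)
$$
is free over $B$, so $f_0$ is a nonzerodivisor on it. After inverting $f_0$ it becomes $(S/J)[1/f_0]$. It is therefore $\Rbar$.

The fiber of $B\to\Rbar$ over the homogeneous maximal ideal is a complete intersection of dimension 6. Thus $M=\Rbar$ has dimension 9 and depth 7. It fails Serre's condition $S_2$, because $B$ does. Since $\Hom(M,\omega_\Rbar)$ satisfies $S_2$, the module $M$ is not self-dual.
\end{proof}

Assuming that $I$ defines a smooth variety does not save the conjecture.

\begin{theorem}\label{surface}
If $\operatorname{char}k=0$, there is a smooth connected surface $X\subset\PP^4$ whose prime ideal $I$ is generated by four forms of one degree, such that $\ell=4$, the ideal $J:I$ is a geometric $3$-residual intersection, and $M$ has dimension $2$ and depth $1$.
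\end{theorem}

\begin{proof}
We use the bundle of Tango \cite{T}. A general 7-dimensional subspace of $H^0(\Omega_{\PP^4}(2))=\bigwedge^2k^5$ generates $\Omega(2)$, since its annihilator is a general plane in $\PP^9$ and so misses the 6-dimensional Grassmannian of decomposable vectors. Let $G$ be the kernel of $\cO^7\to\Omega(2)$. It has rank 3 and determinant $\cO(-3)$, and $H^i(G(j))\cong H^{i-1}(\Omega(j+2))$ for $i=2,3$.

Choose $t\geq3$ with $G(t-1)$ globally generated. Put $E=G(t)$ and $\delta=3t-3$, so that $\det E=\cO(\delta)$. The cohomology of $\Omega$ and Serre duality give
\begin{equation}\label{tango}
\begin{gathered}
H^2(E(-t-2))=k,\qquad H^1(E^*(j))=0\ \text{ for all } j,\\
H^2(E^*(j))=0\ \text{ for } j\neq t-3 .
\end{gathered}
\end{equation}
Four general sections of $E$ give a map $\cO^4\to E$. Its four maximal minors have degree $\delta$ and have a common zero on $\PP^4$. By Bertini's theorem for degeneracy loci they define a smooth surface $X$, and there is an exact sequence
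\begin{equation}\label{HB}
0\to E^*\to\cO^4\to\cI_X(\delta)\to0 .
\end{equation}
By \eqref{tango} the minors generate the saturated ideal $I$ of $X$. They are linearly independent because $H^0(E^*)=0$. Also $H^1(\cI_X)\cong H^2(E^*(-\delta))=0$, so $X$ is connected and $I$ is prime. Since $X$ is smooth and $\mu(I)=4\leq d$, the ideal $I$ satisfies $G_\infty$.

Let $J$ be generated by three general elements of $I_\delta$. Then $J:I$ is a geometric 3-residual intersection. After a change of basis, $J$ is generated by the first three minors. By \eqref{HB}, the sheaf associated to $(I/J)(\delta)\cong S/(J:I)$ is then the cokernel of the last component $E^*\to\cO$. So $J:I$ defines the zero scheme $\Gamma$ of a general section of $E$. This is a smooth curve, nonempty because $E(-1)$ is globally generated and hence $c_3(E)>0$. It meets $X$ in a finite set, since the residual intersection is geometric. Hence $J:I^\infty$ is the saturated ideal of $\Gamma$. In particular the general fiber of the map $\PP^4\dashrightarrow\PP^3$ is nonempty, so $\ell=4$.

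Finally, twist the Koszul resolution
$$
0\to\cO(-\delta)\to E(-\delta)\to E^*\to\cI_\Gamma\to0
$$
by $2t-5$, which differs from $t-3$. From \eqref{tango} we get
$$H^1(\cI_\Gamma(2t-5))\cong H^2(E(-t-2))=k.$$
So the coordinate ring $M=\Rbar$ of $\Gamma$ has depth 1.
\end{proof}

By \cite[Proposition 0.6]{EHU}, the conjecture would imply two statements about an unmixed ideal $I$ generated in one degree. First, if $I$ is an almost complete intersection and generically a complete intersection, then $S/I$ is Cohen-Macaulay. Second, if $I$ is of linear type, then $\RR_{\mm\RR}$ is Cohen-Macaulay, where $\mm=(x_1,\dots,x_d)$. Both are false as well. We take the ideal of \cite[Example 6.2]{EHU} and equalize the degrees of its generators by basic double links, in the sense of Lazarsfeld and Rao \cite{LR}.

\begin{theorem}\label{aci}
There is an unmixed ideal $I$ of codimension $6$, generically a complete intersection and generated by seven forms of one degree, such that $S/I$ is not Cohen-Macaulay. It is of linear type, and neither $M$ nor $\RR_{\mm\RR}$ is Cohen-Macaulay.
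\end{theorem}

\begin{proof}
Call a homogeneous ideal $(f_0,\dots,f_6)$ \emph{admissible} if it is unmixed of codimension 6, generically a complete intersection, and not Cohen-Macaulay. The coordinate ring of the Segre product of two smooth plane cubics in $\PP^8$ is not Cohen-Macaulay, and its canonical module is cyclic. Any geometric link of its ideal is therefore admissible. After the flat substitution $x_i\mapsto x_i^2$, we may assume that the degrees of the $f_i$ are even.

Let $I=(f_0,\dots,f_6)$ be any admissible ideal, with $\deg f_0\leq\dots\leq\deg f_6$. For $j=6,\dots,2$ in turn, replace $f_j$ by a general form of the same degree in $(f_0,\dots,f_j)$. Since $I$ has codimension 6, this makes $f_2,\dots,f_6$ a regular sequence. With a new variable $w$, set
$$
I'=(wf_0,wf_1,f_2,\dots,f_6)\subset S[w].
$$
The exact sequence
$$
0\to (S[w]/IS[w])(-1)\xrightarrow{\ w\ }S[w]/I'\to S[w]/(w,f_2,\dots,f_6)\to0
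$$
shows that $I'$ is unmixed of codimension 6. After inverting $w$ it agrees with $IS[w]$, so it is not Cohen-Macaulay. A minimal prime of $I'$ that contains $w$ cannot contain $I$, and locally at such a prime $I'=(w,f_2,\dots,f_6)$. Thus $I'$ is admissible. This step raises the two smallest degrees by one.

Starting from the ideal with even degrees, choose an even $\delta$ so large that the integers $b_i=\delta-\deg f_i$ satisfy $0\leq b_i\leq\sigma$, where $\sum b_i=2\sigma$. If $\sigma>0$, the two largest $b_i$ are positive, and the others are at most $2\sigma/3$, hence at most $\sigma-1$. So one step preserves these conditions and replaces $\sigma$ by $\sigma-1$. After $\sigma$ steps we have an admissible ideal $I$ generated in degree $\delta$.

Six general elements of $I_\delta$ generate a complete intersection $J$, the link $J:I$ is geometric, and $I=(J,a)$. Hence $J:a=J:a^\infty$. So $I$ is generated by a $d$-sequence and is of linear type \cite{Hu}, and $\ell=7$. The module $M=S/(J:I)$ is not Cohen-Macaulay, since $J:I$ is linked to $I$. By Theorem~\ref{main}(1), neither is $T$. Finally, $\RR_{\mm\RR}$ is the localization of the Laurent polynomial ring $T[\tau,\tau^{-1}]$ at the prime generated by $T_{>0}$, so it is not Cohen-Macaulay either.
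\end{proof}

\subsection{The second conjecture}

The next example also gives a negative answer to \cite[Question 0.5]{EHU}, since a canonical ideal of the ring satisfies the hypotheses of that question.

\begin{theorem}\label{points}
Let $R$ be the homogeneous coordinate ring of the six points of $\PP^3$ given by the columns of
$$
\begin{pmatrix}
1&0&0&0&1&1\\
0&1&0&0&1&1\\
0&0&1&0&1&1\\
0&0&0&1&-1&0
\end{pmatrix}.
$$
The fractional ideal $\omega=\omega_R$ is generated in one degree and has analytic spread $1$. For no $\rho\geq0$ is $\omega^\rho$ isomorphic to $\Hom_R(\omega^\rho,\omega)$, even as an ungraded module.
\end{theorem}

\begin{proof}
Evaluation at the columns identifies $R$ with a subring $\bigoplus_jL_jt^j$ of $k^6[t]$. Here $L_0$ consists of the constant vectors, and $L_1$ is the row space of the matrix. Evaluating $x_1x_2$, $x_1x_4$ and the four squares shows that $L_2=k^6$, and so $L_j=k^6$ for $j\geq2$. Since $H^1_\mm(R)=k^6[t,t^{-1}]/R$, local duality gives
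$$
\omega=\bigoplus_jL_{-j}^\perp\,t^j\subset k^6[t,t^{-1}],
$$
where $\perp$ refers to the standard bilinear form.

Let $e_1,e_2,e_3\in k^6$ be the idempotents supported on $\{1,2,3\}$, $\{4,5\}$ and $\{6\}$. The lowest component of $\omega$ is $Wt^{-1}$, where
$$
W=L_1^\perp=\langle e_1-e_2,\ e_1-e_3\rangle .
$$
A vector $f$ is orthogonal to $WL_1$ exactly when $fW\subset W$. Testing this on the two basis vectors shows that $f$ is constant. So $WL_1=L_0^\perp$. Also $WL_j=k^6$ for $j\geq2$. Hence $\omega$ is generated by two elements of degree $-1$.

We have $(e_1-e_2)(e_1-e_3)=e_1$, and symmetrically for $e_2$ and $e_3$. Thus $W^\rho=\langle e_1,e_2,e_3\rangle$ for $\rho\geq2$, and up to shift
$$
\omega^\rho\cong Re_1\oplus Re_2\oplus Re_3 .
$$
This module has three generators, so the analytic spread is 1. Its dual is the direct sum of the canonical modules of the rings $Re_i$. That sum needs at least four generators, because $Re_1=k[x_1,x_2,x_3]/(x_1x_2,x_1x_3,x_2x_3)$ has type 2. This settles the case $\rho\geq2$. The remaining powers $R$ and $\omega$ are dual to each other, and have one and two generators respectively.
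\end{proof}

\section{Sharpness of the hypotheses}\label{S sharp}

Again $k$ is algebraically closed. The first two examples concern the bounds in Theorem~\ref{main}(3).

\begin{example}
For $I=(x_1^2,x_2^2)\subset k[x_1,x_2]$ we have $c(I)=1$. The module $M=S/J$ is cyclic of multiplicity 2, so it is not Ulrich.
\end{example}

\begin{example}
Let $I=(x_1^2x_3x_4,\ x_1x_2x_3^2,\ x_2^3x_4)\subset k[x_1,\dots,x_4]$. Then $\ell=\mu(I)=3$ and $c(I)\leq2$. The ratios of the last two generators to the first have exponent vectors $(-1,1,1,-1)$ and $(-2,3,-1,0)$. These form a basis of the lattice of relations among $s^4,s^3t,st^3,t^4$. After rescaling the variables, $M=\Rbar$ is thus the coordinate ring of the smooth rational quartic in $\PP^3$, which is not Cohen-Macaulay.
\end{example}

The last two examples concern Theorem~\ref{next}. In both, $I$ is linearly presented.

\begin{example}
Ulrich modules of rank one need not exist in codimension $\ell-3$. Let $I=(x_1,\dots,x_4)^{20}\subset k[x_1,\dots,x_4]$, so that $\ell=4$. A general 1-residual intersection is $S/(f)$, where $f$ is a general form of degree 20. A graded Ulrich module of rank one would express $f$ as the determinant of a $20\times20$ matrix of linear forms. Such matrices depend on 1600 parameters, whereas $\dim_kS_{20}=1771$.
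\end{example}

\begin{example}
The parity condition is needed. Let $I=(x_1,x_2)(y_1,y_2,y_3)$, so that $Y=\PP^1\times\PP^2$ and $\ell=4$. In Lemma~\ref{scroll} the curve $C$ is a twisted cubic and $E=\cO_{\PP^1}(1)\oplus\cO_{\PP^1}(2)$. So $R'$ is the coordinate ring of the smooth cubic scroll in $\PP^4$. Its divisor class group is infinite cyclic, generated by the class of a ruling, which is also the canonical class. A self-dual maximal Cohen-Macaulay module of rank one would be divisorial, and twice its class would be the canonical class. Hence none exists.
\end{example}

\end{document}
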